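\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title[A Cole--Hopf proof for exclusion with source]{A Cole--Hopf proof of the hydrodynamic limit for asymmetric exclusion with Glauber-type source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xu and Zhao showed that asymmetric simple exclusion on a segment, with a strong symmetric part and with creation and annihilation rates that blow up at the ends, converges at the hyperbolic scale to the entropy solution of a balance law.
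We give a short, self-contained proof.
Its only dynamical estimate comes from Dynkin's formula, applied to the logarithm of a Gaussian average of the microscopic Cole--Hopf variables.
It uses no relative entropy, block estimates, Young measures or compensated compactness.
The proof also weakens the hypotheses: the symmetric rate may be any $1\ll\sigma_N\ll N$, and non-integrability of the source intensity is the only condition needed at the boundary.
\end{abstract}

\maketitle

\section{Introduction}

At the hyperbolic scale, the density of an asymmetric exclusion process follows a conservation law whose solutions develop shocks.
A proof of the hydrodynamic limit must therefore close the equation and also select the entropy solution.
Rezakhanlou \cite{Rez91} did this by coupling and block estimates, and his method was adapted to open boundaries in \cite{Baha12} and to vanishing asymmetry in \cite{Lab17}.
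A second method, stochastic compensated compactness \cite{Fritz04,FT04}, applies when a strong symmetric dynamics is added.
It was used for open systems in \cite{Xu22}.

In \cite{XZ24}, Xu and Zhao took the second route for exclusion on $\{0,\ldots,N\}$ with symmetric rate $\sqrt N\ll\sigma_N\ll N$ and with a reservoir at every site.
They obtained the balance law
\begin{equation}\label{eq:intro}
\partial_tu+\partial_xJ(u)+V(x)\big(u-\rho(x)\big)=0,\qquad J(u)=(2p-1)u(1-u),
\end{equation}
where $V$ is not integrable at $0$ or at $1$.
Their proof, the only earlier one that we know, combines Dirichlet form bounds, block estimates based on the logarithmic Sobolev inequality of \cite{Yau97}, Young measures, the stochastic Murat--Tartar theory of \cite{Fritz04}, and the uniqueness theorem of \cite{Xu24}.

The purpose of this article is to prove their theorem without these tools.
We work with the height function $h$, a primitive of the density, and with its sup-convolution
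\[h^\delta(t,x)=\max_y\Big\{h(t,y)-\frac{(y-x)^2}{2\delta}\Big\}.\]
By Laplace's method, $h^\delta$ is approximated by the rescaled logarithm of a Gaussian average of the Cole--Hopf variables.
The exclusion generator acts linearly on these variables, so the flux $J$ appears without any replacement lemma.
The average is spread over a number of sites of order at least $\sigma_N$, and for this reason taking the logarithm produces a negligible error.

The limit is an exact evolution equation for $h^\delta$.
Since $h^\delta$ is semiconvex by construction, its derivative has only upward jumps, and these are the admissible shocks for a concave flux.
A mollification then gives the entropy inequality, including its initial term.
Uniqueness follows by testing Kruzhkov's inequality against a cutoff built from the primitive of $V$.

Several ingredients are classical.
The microscopic Cole--Hopf transform is due to G\"artner \cite{Gar88}; see \cite{BG97,LL20} for its use in fluctuation and mixing problems.
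Laplace asymptotics for the Cole--Hopf formula go back to Hopf \cite{Hopf50}, and height functions were used for hyperbolic limits by Sepp\"al\"ainen \cite{Sep99}.
Controlling the logarithm of a partition function by the sum of the squared Gibbs weights is standard for directed polymers \cite{CSY03}.
We also use the regularization of Lasry and Lions \cite{LL86}, Oleinik's one-sided form of the entropy condition \cite{Ole57}, and Kruzhkov's doubling of variables \cite{Kru70}.
Everything we need from these works is proved below.
The method is specific: it relies on the algebra of nearest-neighbor exclusion and on $\sigma_N\to\infty$.

\section{Model and Results}

\subsection{Model}
Fix $p\in(\frac12,1]$, a positive function $V\in\mathcal C^1((0,1))$ and a profile $\rho\in\mathcal C^1([0,1];(0,1))$.
Write $V_i=V(\frac iN)$ and $\rho_i=\rho(\frac iN)$.
Given $\sigma_N>0$, put
\[r=p+\frac{\sigma_N}2,\qquad \ell=1-p+\frac{\sigma_N}2,\qquad b=r-\ell=2p-1.\]
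For $\eta\in\{0,1\}^{\{0,\ldots,N\}}$, let $\eta^{i,i+1}$ be $\eta$ with the values at $i$ and $i+1$ exchanged, and let $\eta^i$ be $\eta$ with the value at $i$ flipped.
The process $\eta(t)$ of \cite{XZ24} has generator $L_N=N(L_{\rm exc}+L_{\rm G}+L_{\rm bd})$, where
\begin{align*}
L_{\rm exc}f(\eta)&=\sum_{i=0}^{N-1}\big[r\eta_i(1-\eta_{i+1})+\ell\eta_{i+1}(1-\eta_i)\big]\big[f(\eta^{i,i+1})-f(\eta)\big],\\
L_{\rm G}f(\eta)&=\frac1N\sum_{i=1}^{N-1}V_i\big[\rho_i(1-\eta_i)+(1-\rho_i)\eta_i\big]\big[f(\eta^i)-f(\eta)\big],\\
L_{\rm bd}f(\eta)&=c_0(\eta)\big[f(\eta^0)-f(\eta)\big]+c_N(\eta)\big[f(\eta^N)-f(\eta)\big].
\end{align*}
The boundary rates $c_0$ and $c_N$ are arbitrary non-negative functions of $\eta_0$ and $\eta_N$, respectively.

\subsection{The balance law}
Let $\Sigma=(0,\infty)\times(0,1)$, $J(u)=bu(1-u)$ and $G(x,u)=V(x)(u-\rho(x))$.
An entropy--flux pair consists of $f,q\in\mathcal C^2(\R)$ with $f''\ge0$ and $q'=J'f'$.
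Fix a measurable $u_0:(0,1)\to[0,1]$, and assume that
\begin{equation}\label{eq:V}
\int_0^{1/2}V\,dx=\int_{1/2}^1V\,dx=\infty.
\end{equation}
We use the notion of solution of \cite{XZ24}.

\begin{definition}\label{def:sol}
A measurable $u:\Sigma\to[0,1]$ is an entropy solution of \eqref{eq:intro} with initial datum $u_0$ if
\begin{equation}\label{eq:ei}
\int_0^1f(u_0)\varphi(0,\cdot)\,dx+\iint_\Sigma\big[f(u)\partial_t\varphi+q(u)\partial_x\varphi\big]dxdt\ge\iint_\Sigma f'(u)G(x,u)\varphi\,dxdt
\end{equation}
for all entropy--flux pairs $(f,q)$ and all non-negative $\varphi\in\mathcal C_c^2(\R\times(0,1))$.
\end{definition}

In \cite{XZ24} such a function is called an entropy solution with the compatible boundary conditions $u(\cdot,0)=\rho(0)$ and $u(\cdot,1)=\rho(1)$.
The definition there imposes nothing beyond \eqref{eq:ei}.

\begin{proposition}\label{prop:uniq}
Under \eqref{eq:V}, two entropy solutions with the same initial datum agree almost everywhere.
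\end{proposition}

\subsection{Hydrodynamic limit}
The initial distributions are assumed to satisfy
\begin{equation}\label{eq:init}
\frac1N\sum_{i=0}^N\eta_i(0)\psi\big(\tfrac iN\big)\longrightarrow\int_0^1u_0\psi\,dx\quad\text{in probability},\qquad\forall\,\psi\in\mathcal C([0,1]).
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:V}, \eqref{eq:init} and
\begin{equation}\label{eq:sigma}
\sigma_N\to\infty,\qquad \sigma_N/N\to0.
\end{equation}
Then there is a unique entropy solution $u$ with initial datum $u_0$.
It has a version for which $t\mapsto u(t,\cdot)$ is weakly continuous in $L^1((0,1))$.
For this version, every $T>0$ and every $\psi\in\mathcal C([0,1])$,
\[\sup_{0\le t\le T}\bigg|\frac1N\sum_{i=0}^N\eta_i(t)\psi\big(\tfrac iN\big)-\int_0^1u(t,x)\psi(x)\,dx\bigg|\longrightarrow0\quad\text{in probability}.\]
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{XZ24} and its corollary on continuity in time.
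That paper assumes $\sqrt N\ll\sigma_N\ll N$, a compatibility condition on $\rho$ at the boundary, and
\[\limsup_{y\to0+}\frac1{y^2}\int_0^y\Big[\frac1{V(x)}+\frac1{V(1-x)}\Big]dx<\infty.\]
The last condition implies \eqref{eq:V}.
Indeed, $y^2\le\int_0^yV\int_0^yV^{-1}$ shows that $\int_0^yV$ does not tend to $0$ with $y$, and the same holds at the right end.
\end{remark}

\section{Outline of the proof}

Let $o=\lfloor N/2\rfloor$, and let $W(t)$ be the net number of jumps from $o$ to $o+1$ up to time $t$.
The pair $(\eta,W)$ is Markov, and we keep the notation $L_N$ for its generator.
Define the \emph{heights} $H_0,\ldots,H_N$ by
\[H_o=-W,\qquad H_i-H_{i-1}=\eta_i\quad(1\le i\le N).\]
Let $h^N(t,\cdot)$ be the linear interpolation of $h^N(t,\frac iN)=H_i(t)/N$.
It belongs to the set $\Hc$ of non-decreasing $1$-Lipschitz functions on $[0,1]$.

For $g\in\Hc$ and $x\in(0,1)$, put
\[F[g](x)=-\int_{1/2}^xV(y)\big(g'(y)-\rho(y)\big)dy.\]
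On compact subsets of $(0,1)$, $F[g]$ is bounded and Lipschitz, uniformly in $g$.
An integration by parts shows that $F[g_n]\to F[g]$ locally uniformly when $g_n\to g$ uniformly.

Throughout, $\delta$ ranges over $\{\frac19,\frac1{10},\ldots\}$ and $\Lambda_\delta=(4\delta,1-4\delta)$.
For $g\in\Hc$ and $x\in\Lambda_\delta$, define
\begin{equation}\label{eq:sup}
g^\delta(x)=\max_{m:\,x+\delta m\in[0,1]}\Big\{g(x+\delta m)-\frac{\delta m^2}2\Big\}.
\end{equation}
For functions of $(t,x)$, this operation is applied at each fixed time.

\begin{lemma}\label{lem:sup}
Let $g\in\Hc$.
\begin{enumerate}[(i)]
\item All maximizers in \eqref{eq:sup} lie in $[0,1]$, and $0\le g^\delta-g\le\delta/2$.
\item The function $g^\delta(x)+x^2/(2\delta)$ is convex. If $g^\delta$ is differentiable at $x$, then $(g^\delta)'(x)$ is the only maximizer in \eqref{eq:sup}.
\item As $\delta\to0$, $(g^\delta)'\to g'$ almost everywhere.
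\end{enumerate}
\end{lemma}

\begin{proof}
The expression in braces is strictly increasing for $m\le0$ and strictly decreasing for $m\ge1$.
On $[0,1]$ it is at most $g(x)+\delta(m-m^2/2)$, with equality at $m=0$.
This gives (i).
Next, $g^\delta(x)+x^2/(2\delta)$ is the maximum over $y\in[0,1]$ of the affine functions $x\mapsto xy/\delta+g(y)-y^2/(2\delta)$.
It is therefore convex, and each maximizer $y=x+\delta m$ gives the subgradient $x/\delta+m$.
This gives (ii).
If $g$ is differentiable at $x$, the braces equal $g(x)+\delta[g'(x)m-m^2/2+o(1)]$ uniformly in $m\in[0,1]$.
So the maximizers tend to $g'(x)$, which gives (iii).
\end{proof}

The two scales of the argument are
\[\gamma=\log\frac r\ell,\qquad\lambda=N\gamma.\]
Since $\ell=b/(e^\gamma-1)$ and $r=\ell+b$, condition \eqref{eq:sigma} gives
\begin{equation}\label{eq:scales}
\gamma\to0,\qquad\lambda\to\infty,\qquad\ell\gamma=b+O(\gamma),\qquad r\gamma=b+O(\gamma).
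\end{equation}
Given $\delta$ and $x\in\Lambda_\delta$, let $m_i=(\frac iN-x)/\delta$ and $I=\{i:|m_i|\le3\}$, and set
\[\Phi_i=h^N\big(t,\tfrac iN\big)-\frac{\delta m_i^2}2,\qquad\Phi_*=\max_{i\in I}\Phi_i,\qquad S=\sum_{i\in I}e^{\lambda\Phi_i},\qquad\omega_i=\frac{e^{\lambda\Phi_i}}S.\]
Thus $(\omega_i)_{i\in I}$ is a probability vector depending on $(t,x)$.
Define $R^{N,\delta}$ by
\begin{equation}\label{eq:micro}
(h^N)^\delta(t,x)=(h^N)^\delta(0,x)+\int_0^t\sum_{i\in I}\omega_i\Big\{F[h^N(s,\cdot)]\big(\tfrac iN\big)-J(m_i)\Big\}ds+R^{N,\delta}(t,x).
\end{equation}
The next proposition is all that we need to know about the dynamics.

\begin{proposition}\label{prop:micro}
Fix $\delta$. For large $N$, all $x\in\Lambda_\delta$ and all configurations,
\begin{equation}\label{eq:weights}
\omega_i\le e^4\gamma\,e^{-\lambda(\Phi_*-\Phi_i)},\qquad i\in I.
\end{equation}
Moreover, for each $T>0$,
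\begin{equation}\label{eq:R}
\lim_{N\to\infty}\sup_{x\in\Lambda_\delta}\E\Big[\sup_{t\le T}R^{N,\delta}(t,x)^2\Big]=0.
\end{equation}
\end{proposition}

Realize the processes for all $N$ on one probability space.
Convergence of functions of $(t,x)$ will mean uniform convergence on $[0,T]\times[0,1]$ for each $T$.

\begin{proposition}\label{prop:limit}
Every sequence of integers tending to infinity has a subsequence along which, almost surely, $(h^N)$ is relatively compact and each limit point $h$ has the following properties.
It is continuous, $h(t,\cdot)\in\Hc$ for all $t$, and $\partial_xh(0,\cdot)=u_0$.
For each $\delta$, almost every $x\in\Lambda_\delta$ and all $t\ge0$,
\begin{equation}\label{eq:HJ}
h^\delta(t,x)=h^\delta(0,x)+\int_0^t\Big\{F\big(s,x+\delta v(s,x)\big)-J\big(v(s,x)\big)\Big\}ds,
\end{equation}
where $v=\partial_xh^\delta$ and $F(s,\cdot)=F[h(s,\cdot)]$.
\end{proposition}

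\begin{proposition}\label{prop:entropy}
If $h$ has the properties listed in Proposition \ref{prop:limit}, then $u=\partial_xh$ is an entropy solution with initial datum $u_0$.
\end{proposition}

Propositions \ref{prop:micro}, \ref{prop:limit}, \ref{prop:entropy} and \ref{prop:uniq} are proved in Sections \ref{sec:micro}, \ref{sec:limit}, \ref{sec:entropy} and \ref{sec:uniq}, respectively.
We first deduce the theorem from them.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:limit} and \ref{prop:entropy} produce an entropy solution $u$, which is unique by Proposition \ref{prop:uniq}.
Hence every limit point $h$ in Proposition \ref{prop:limit} satisfies $\partial_xh=u$ almost everywhere.
The continuous function $\bar h(t,x)=h(t,x)-h(t,\frac12)$ is therefore the same for all limit points, outcomes and subsequences.
It follows that $h^N(t,x)-h^N(t,\frac12)$ converges to $\bar h$ almost surely along the subsequences of Proposition \ref{prop:limit}.
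Thus it converges in probability along the full sequence.

Choose the version $u(t,\cdot)=\partial_x\bar h(t,\cdot)$.
It is weakly continuous in $t$, because $\bar h$ is continuous and $0\le u\le1$.
For $\psi\in\mathcal C^1([0,1])$,
\[\frac1N\sum_{i=0}^N\eta_i(t)\psi\big(\tfrac iN\big)=\int_0^1\psi\,\partial_xh^N(t,\cdot)\,dx+O(N^{-1}),\]
and an integration by parts gives the asserted convergence.
Uniform approximation extends it to continuous $\psi$.
\end{proof}

\section{Microscopic Cole--Hopf transform}\label{sec:micro}

This section proves Proposition \ref{prop:micro}.
We fix $\delta$ and take $N$ large.
Constants may depend on $\delta$, $p$, $V$ and $\rho$, but not on $N$, $x$ or the configuration.
We shall apply Dynkin's formula to
\[Y=\frac1\lambda\log(\gamma S).\]

\subsection{The weights}
For consecutive sites of $I$ we have $|\Phi_{i+1}-\Phi_i|\le4/N$.
Since $|I|\ge6\delta N-1\gg1/\gamma$, at least $1/\gamma$ sites of $I$ lie within distance $1/\gamma$ of a maximizer of $\Phi_i$.
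At each of them $\Phi_i\ge\Phi_*-4/\lambda$.
As $|I|\le N$, we obtain
\[e^{-4}e^{\lambda\Phi_*}\le\gamma S\le\lambda e^{\lambda\Phi_*}.\]
The lower bound proves \eqref{eq:weights}.
By Lemma \ref{lem:sup}(i), $\Phi_*=(h^N)^\delta(t,x)+O(N^{-1})$, so the two bounds also give
\begin{equation}\label{eq:laplace}
Y=(h^N)^\delta(t,x)+O(\lambda^{-1}\log\lambda).
\end{equation}

Let $i_-<i_+$ be the endpoints of $I$.
For $g\in\Hc$ and $|m|=3$ we have $g(x+\delta m)-\delta m^2/2\le g(x)-3\delta/2$.
Hence $\Phi_{i_\pm}\le\Phi_*-\delta$, and \eqref{eq:weights} yields
\begin{equation}\label{eq:ends}
\omega_{i_\pm}\le C\gamma e^{-\lambda\delta}.
\end{equation}

\subsection{The drift of $S$}
Write $e^{\lambda\Phi_i}=w_iZ_i$, where
\[Z_i=e^{\gamma H_i},\qquad w_i=e^{-\lambda\delta m_i^2/2}.\]
A jump from $i$ to $i+1$ lowers $H_i$ by one, the reverse jump raises it by one, and neither changes any other height.
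Since $r(e^{-\gamma}-1)=-b$ and $\ell(e^\gamma-1)=b$, we find G\"artner's identity
\begin{equation}\label{eq:gartner}
L_{\rm exc}Z_i=b(\eta_{i+1}-\eta_i)Z_i=\ell(Z_{i+1}-Z_i)+r(Z_{i-1}-Z_i).
\end{equation}
The second equality uses $Z_{i+1}=e^{\gamma\eta_{i+1}}Z_i$ and $Z_{i-1}=e^{-\gamma\eta_i}Z_i$.
Summation by parts gives
\[L_{\rm exc}S=\sum_{i\in I}Z_i\big[\ell(w_{i-1}-w_i)+r(w_{i+1}-w_i)\big]+B_{i_+}-B_{i_--1},\]
where $B_i=\ell w_iZ_{i+1}-rw_{i+1}Z_i$.

We have $w_{i\pm1}/w_i=\exp\{\mp\gamma m_i-\gamma/(2N\delta)\}$.
By Taylor's formula and \eqref{eq:scales}, for $i\in I$,
\begin{align*}
\ell\Big(\frac{w_{i-1}}{w_i}-1\Big)+r\Big(\frac{w_{i+1}}{w_i}-1\Big)
&=-b\gamma m_i+\frac{\ell+r}2\gamma^2m_i^2+O(\gamma^2+N^{-1})\\
&=\gamma\big[-J(m_i)+O(\gamma+\lambda^{-1})\big].
\end{align*}
In the two boundary terms, $B_i=w_iZ_i[\ell-r+O(r\gamma)]=O(w_iZ_i)$.
Also, $w_iZ_i$ changes by a bounded factor between $i_--1$ and $i_-$.
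So \eqref{eq:ends} bounds both terms by $C\gamma e^{-\lambda\delta}S$.
Dividing by $\gamma S$,
\begin{equation}\label{eq:exc}
\frac{NL_{\rm exc}S}{\lambda S}=-\sum_{i\in I}\omega_iJ(m_i)+O(\gamma+\lambda^{-1}).
\end{equation}

A flip at $j$ changes $H_i$ by $1-2\eta_j$ if $o<j\le i$, and by $-(1-2\eta_j)$ if $i<j\le o$.
Otherwise it leaves $H_i$ unchanged.
Thus only flips with $j/N\in[\delta,1-\delta]$ affect $S$, and $V$ is bounded there.
In particular, $L_{\rm bd}S=0$.
The flip rate at $j$, multiplied by $1-2\eta_j$, equals $V_j(\rho_j-\eta_j)$.
Hence, for $i\in I$ with $i\ge o$,
\[NL_{\rm G}Z_i=Z_i\Big[\gamma\sum_{j=o+1}^iV_j(\rho_j-\eta_j)+O(N\gamma^2)\Big]=\lambda Z_i\Big[F[h^N]\big(\tfrac iN\big)+O(\gamma+N^{-1})\Big].\]
For $i<o$ the sum is replaced by $-\sum_{j=i+1}^o$, and the last expression is the same.
Together with \eqref{eq:exc}, this gives
\begin{equation}\label{eq:drift}
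\frac{L_NS}{\lambda S}=\sum_{i\in I}\omega_i\Big\{F[h^N]\big(\tfrac iN\big)-J(m_i)\Big\}+O(\gamma+\lambda^{-1}).
\end{equation}

\subsection{Taking the logarithm}
Suppose that a transition changes $S$ into $(1+\xi)S$.
An exchange across the bond $(i,i+1)$ with $i\in I$ has rate at most $Nr\le CN/\gamma$, and $|\xi|\le C\gamma\omega_i$.
Each of the at most $N$ relevant flips has rate at most $C$, and $|\xi|\le C\gamma$.
No other transition changes $S$.
By \eqref{eq:weights}, $\sum_i\omega_i^2\le\max_i\omega_i\le C\gamma$.
Therefore
\begin{equation}\label{eq:qv}
\sum_{\text{transitions}}(\text{rate})\,\xi^2\le CN\gamma\sum_{i\in I}\omega_i^2+CN\gamma^2\le CN\gamma^2.
\end{equation}
The corresponding jump of $Y$ is $\lambda^{-1}\log(1+\xi)=\lambda^{-1}[\xi+O(\xi^2)]$.
So \eqref{eq:qv} shows that
\[L_NY=\frac{L_NS}{\lambda S}+O(\gamma).\]
It also shows that the martingale $M(t)=Y(t)-Y(0)-\int_0^tL_NY\,ds$ has predictable quadratic variation at most $CtN\gamma^2/\lambda^2=Ct/N$.
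By \eqref{eq:laplace} and \eqref{eq:drift},
\[\sup_{t\le T}\big|R^{N,\delta}(t,x)-M(t)\big|\le C(1+T)\big(\gamma+\lambda^{-1}\log\lambda\big).\]
Doob's inequality gives $\E[\sup_{t\le T}M(t)^2]\le CT/N$, and \eqref{eq:R} follows. \qed

\section{Compactness}\label{sec:limit}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
Let $h_0(x)=\int_{1/2}^xu_0\,dy$.
By \eqref{eq:init} and $H_o(0)=0$, we have $h^N(0,x)\to h_0(x)$ in probability for each $x$.
The Lipschitz bound makes this convergence uniform in $x$.
By \eqref{eq:R}, $\sup_{t\le T}|R^{N,\delta}(t,x)|\to0$ in $L^2$ with respect to the outcome and $x$ jointly.
A diagonal extraction and Fubini's theorem give a subsequence along which, almost surely,
\begin{enumerate}[(a)]
\item $h^N(0,\cdot)\to h_0$ uniformly;
\item for every $\delta$ and almost every $x\in\Lambda_\delta$, $\sup_{t\le T}|R^{N,\delta}(t,x)|\to0$ for all $T$.
\end{enumerate}
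Fix an outcome for which (a) and (b) hold.
The rest of the proof is deterministic.

The integrand in \eqref{eq:micro} is bounded by a constant $C_\delta$.
Choose finitely many points as in (b) such that each point of $[0,1]$ is within $5\delta$ of one of them.
Lemma \ref{lem:sup}(i) and the Lipschitz bound then give, for $s,t\le T$,
\[\sup_{x\in[0,1]}\big|h^N(t,x)-h^N(s,x)\big|\le C_\delta|t-s|+11\delta+o(1),\]
where $o(1)$ is uniform in $s$ and $t$.
Since $\delta$ can be arbitrarily small, the sequence is asymptotically equicontinuous.
It is locally bounded by (a).
The Arzel\`a--Ascoli argument gives relative compactness and continuity of the limit points.
Each limit point $h$ satisfies $h(t,\cdot)\in\Hc$ and $h(0,\cdot)=h_0$.

Pass to a subsequence with $h^N\to h$.
Then $(h^N)^\delta\to h^\delta$ and $F[h^N]\to F$ locally uniformly.
By Lemma \ref{lem:sup}(ii) and Fubini's theorem, for almost every $x$ the derivative $v=\partial_xh^\delta(s,x)$ exists for almost every $s$.
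At such $(s,x)$, the function $m\mapsto h(s,x+\delta m)-\delta m^2/2$ has the unique maximizer $v\in[0,1]$.
Thus, given $\varepsilon>0$, there is $c>0$ such that, for large $N$, $\Phi_i\le\Phi_*-c$ whenever $i\in I$ and $|m_i-v|\ge\varepsilon$.
By \eqref{eq:weights}, these sites have total weight at most $e^4\lambda e^{-c\lambda}\to0$.

Since $\frac iN=x+\delta m_i$, the integrand in \eqref{eq:micro} tends to $F(s,x+\delta v)-J(v)$.
Dominated convergence and (b) give \eqref{eq:HJ}.
\end{proof}

\section{Entropy inequality}\label{sec:entropy}

This section proves Proposition \ref{prop:entropy}.
Fix $(f,q)$ and $\varphi$ as in Definition \ref{def:sol}, and a compact interval $K\subset(0,1)$ outside which $\varphi(t,\cdot)$ vanishes.
Take $\delta$ so small that the distance from $K$ to $\{0,1\}$ exceeds $10\delta$, and that $\delta V\le b$ on $K$.
All spatial points below lie within $2\delta$ of $K$, and hence in a fixed compact subset of $(0,1)$.
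Constants are now independent of $\delta$ and of the mollification parameter $\kappa$.

\subsection{The source term}
Let $u=\partial_xh$ and $v=\partial_xh^\delta$, and denote the integrand in \eqref{eq:HJ} by $E$.
Since $V$ and $\rho$ are locally Lipschitz,
\[F(t,x+\delta v)=F(t,x)-V(x)\big[h(t,x+\delta v)-h(t,x)-\delta\rho(x)v\big]+O(\delta^2).\]
By Lemma \ref{lem:sup}(ii), $h(t,x+\delta v)=h^\delta(t,x)+\delta v^2/2$.
Hence, almost everywhere,
\begin{equation}\label{eq:E}
E=P-J(v)-\delta V\Big(\frac{v^2}2-\rho v\Big)+O(\delta^2),\qquad P:=F-V(h^\delta-h).
\end{equation}
The function $P$ is Lipschitz in $x$.
By Lemma \ref{lem:sup}(i),
\begin{equation}\label{eq:P}
\partial_xP=-V(u-\rho)-V(v-u)-V'(h^\delta-h)=-G(x,v)+O(\delta).
\end{equation}

\subsection{Mollification}
For $0<\kappa\le\delta^2$, let $\av\cdot$ denote convolution in $x$ with a standard non-negative mollifier supported in $[-\kappa,\kappa]$.
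Put
\[z=\av v\in[0,1],\qquad D=\av{v^2}-z^2\ge0,\qquad\zeta=f'(z)\varphi.\]
Lemma \ref{lem:sup}(ii) gives $\partial_xz\ge-1/\delta$, and so $\int_K|\partial_xz|\,dx\le1+2/\delta$.
We have $\partial_x\zeta=f''(z)\varphi\,\partial_xz+f'(z)\partial_x\varphi$ with $f''(z)\varphi\ge0$.
It follows that
\begin{equation}\label{eq:zeta}
\partial_x\zeta\ge-\frac C\delta,\qquad\iint_\Sigma|\partial_x\zeta|\,dxdt\le\frac C\delta.
\end{equation}

By \eqref{eq:HJ}, $z$ is Lipschitz in $t$ and $\partial_tz=\partial_x\av E$.
Multiplying by $\zeta$ and integrating by parts,
\begin{equation}\label{eq:chain}
\int_0^1f(z(0,\cdot))\varphi(0,\cdot)\,dx+\iint_\Sigma f(z)\partial_t\varphi\,dxdt=\iint_\Sigma\av E\,\partial_x\zeta\,dxdt.
\end{equation}
The terms of \eqref{eq:E} that involve $v$ explicitly are quadratic in $v$.
As $\kappa\le\delta^2$, we get
\[\av E=\av P-J(z)+\Big(b-\frac{\delta V}2\Big)D-\delta V\Big(\frac{z^2}2-\rho z\Big)+O(\delta^2).\]
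We integrate these five terms against $\partial_x\zeta$.
\begin{enumerate}[(1)]
\item By \eqref{eq:P}, the first gives $\iint\av{G(\cdot,v)}f'(z)\varphi+O(\delta)$.
\item The second gives $\iint\varphi f'(z)J'(z)\partial_xz=-\iint q(z)\partial_x\varphi$.
\item The third is non-negative and bounded by $D$. By \eqref{eq:zeta}, it gives at least $-C\delta^{-1}\iint_{\Sigma\cap\supp\varphi}D$.
\item Let $\tilde f$ be a primitive of $y\mapsto yf'(y)$. After an integration by parts, the fourth gives
\[\delta\iint V\varphi\,\big[\partial_x\tilde f(z)-\rho\,\partial_xf(z)\big]+O(\delta).\]
A second integration by parts shows that this is $O(\delta)$.
\item By \eqref{eq:zeta}, the fifth gives $O(\delta)$.
\end{enumerate}

Insert these into \eqref{eq:chain} and let $\kappa\to0$ with $\delta$ fixed.
For every $t\ge0$ we have $z\to v$, $D\to0$ and $\av{G(\cdot,v)}\to G(\cdot,v)$, boundedly and almost everywhere in $K$.
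Therefore
\[\int_0^1f(v(0,\cdot))\varphi(0,\cdot)\,dx+\iint_\Sigma\big[f(v)\partial_t\varphi+q(v)\partial_x\varphi\big]dxdt\ge\iint_\Sigma f'(v)G(x,v)\varphi\,dxdt-C\delta.\]
Finally, let $\delta\to0$.
By Lemma \ref{lem:sup}(iii), $v(t,\cdot)\to u(t,\cdot)$ almost everywhere for every $t\ge0$.
In particular, $v(0,\cdot)\to u_0$ almost everywhere, although \eqref{eq:init} provides only weak convergence of the initial density.
Dominated convergence gives \eqref{eq:ei}. \qed

\section{Uniqueness}\label{sec:uniq}

\begin{proof}[Proof of Proposition \ref{prop:uniq}]
Let $u$ and $\tilde u$ be entropy solutions with initial datum $u_0$.
The first two steps are standard \cite{Kru70}, and only the third uses \eqref{eq:V}.
By approximation, Lipschitz test functions are allowed throughout.

\emph{Step 1: the initial datum.}
Let $\chi\ge0$ be Lipschitz with compact support in $(0,1)$.
Taking $\varphi=(1-t/\tau)_+\chi(x)$ in \eqref{eq:ei} gives
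\[\frac1\tau\int_0^\tau\!\!\int_0^1f(u)\chi\,dxdt\le\int_0^1f(u_0)\chi\,dx+O(\tau).\]
The choices $f(u)=\pm u$ show that $\tau^{-1}\int_0^\tau u\,dt\to u_0$ weakly as $\tau\to0$.
The choice $f(u)=u^2$ and the identity $(u-u_0)^2=u^2-u_0^2-2u_0(u-u_0)$ then give $\tau^{-1}\int_0^\tau\int_0^1(u-u_0)^2\chi\to0$.
The same holds for $\tilde u$, so
\begin{equation}\label{eq:trace}
\lim_{\tau\to0}\frac1\tau\int_0^\tau\!\!\int_0^1|u-\tilde u|\chi\,dxdt=0.
\end{equation}

\emph{Step 2: doubling of variables.}
Letting $\varepsilon\to0$ in $f(u)=\sqrt{(u-k)^2+\varepsilon^2}$ extends \eqref{eq:ei} to the entropy $|u-k|$.
Its derivative is $\sgn(u-k)$, with $\sgn0=0$, and its flux is $Q(u,k)=\sgn(u-k)[J(u)-J(k)]$.

Let $\varphi\ge0$ be smooth and compactly supported in $\Sigma$, and let $\theta_\kappa$ be a standard mollifier.
Use the test function $\varphi(t,x)\theta_\kappa(t-s)\theta_\kappa(x-y)$ twice: for $u(t,x)$ with $k=\tilde u(s,y)$, and for $\tilde u(s,y)$ with $k=u(t,x)$.
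Integrate over the remaining variables and add the two inequalities.
The derivatives of $\theta_\kappa$ cancel, and the source terms combine into
\[\sgn(u-\tilde u)\big[G(x,u)-G(y,\tilde u)\big]=V(x)|u-\tilde u|+O(\kappa).\]
Let $\kappa\to0$.
Since $Q$ is Lipschitz on $[0,1]^2$ and translations are continuous in $L^1_{\rm loc}$,
\[\iint_\Sigma\Big[|u-\tilde u|\,\partial_t\varphi+Q(u,\tilde u)\,\partial_x\varphi-V|u-\tilde u|\,\varphi\Big]dxdt\ge0.\]
By approximation we may take $\varphi=\min\{t/\tau,1\}(T-t)_+\chi(x)$.
We have $|Q(u,\tilde u)|\le|u-\tilde u|$, because $|J'|\le1$ on $[0,1]$.
Letting $\tau\to0$ and using \eqref{eq:trace},
\begin{equation}\label{eq:kato}
\int_0^T\!\!\int_0^1|u-\tilde u|\chi\,dxdt\le\frac{T^2}2\int_0^1\big(|\chi'|-V\chi\big)_+dx.
\end{equation}

\emph{Step 3: the cutoff.}
Let $U(x)=\int_{1/2}^xV\,dy$, and for $A>1$ let $\chi=(1-|U|/A)_+$.
By \eqref{eq:V}, $\chi$ has compact support in $(0,1)$.
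Almost everywhere on $\{|U|<A\}$ we have $|\chi'|-V\chi=V(A^{-1}-\chi)$.
This is positive only where $A-1<|U|<A$, and there it is at most $V/A$.
Since $U'=V$, the right-hand side of \eqref{eq:kato} is at most $T^2/A$.
As $A\to\infty$, $\chi$ increases to $1$.
Hence $u=\tilde u$ almost everywhere on $(0,T)\times(0,1)$, for every $T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baha12} C.~Bahadoran, Hydrodynamics and hydrostatics for a class of asymmetric particle systems with open boundaries, \emph{Comm. Math. Phys.} 310 (2012), 1--24.

\bibitem{BG97} L.~Bertini and G.~Giacomin, Stochastic Burgers and KPZ equations from particle systems, \emph{Comm. Math. Phys.} 183 (1997), 571--607.

\bibitem{CSY03} F.~Comets, T.~Shiga and N.~Yoshida, Directed polymers in a random environment: path localization and strong disorder, \emph{Bernoulli} 9 (2003), 705--723.

\bibitem{Fritz04} J.~Fritz, Entropy pairs and compensated compactness for weakly asymmetric systems, \emph{Adv. Stud. Pure Math.} 39 (2004), 143--171.

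\bibitem{FT04} J.~Fritz and B.~T\'oth, Derivation of the Leroux system as the hydrodynamic limit of a two-component lattice gas, \emph{Comm. Math. Phys.} 249 (2004), 1--27.

\bibitem{Gar88} J.~G\"artner, Convergence towards Burgers' equation and propagation of chaos for weakly asymmetric exclusion processes, \emph{Stochastic Process. Appl.} 27 (1988), 233--260.

\bibitem{Hopf50} E.~Hopf, The partial differential equation $u_t+uu_x=\mu u_{xx}$, \emph{Comm. Pure Appl. Math.} 3 (1950), 201--230.

\bibitem{Kru70} S.~N.~Kruzhkov, First order quasilinear equations in several independent variables, \emph{Math. USSR-Sb.} 10 (1970), 217--243.

\bibitem{Lab17} C.~Labb\'e, Weakly asymmetric bridges and the KPZ equation, \emph{Comm. Math. Phys.} 353 (2017); arXiv:1603.03560.

\bibitem{LL20} C.~Labb\'e and H.~Lacoin, Mixing time and cutoff for the weakly asymmetric simple exclusion process, \emph{Ann. Appl. Probab.} 30 (2020); arXiv:1805.12213.

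\bibitem{LL86} J.-M.~Lasry and P.-L.~Lions, A remark on regularization in Hilbert spaces, \emph{Israel J. Math.} 55 (1986), 257--266.

\bibitem{Ole57} O.~A.~Oleinik, Discontinuous solutions of non-linear differential equations, \emph{Uspekhi Mat. Nauk} 12 (1957), no.~3, 3--73.

\bibitem{Rez91} F.~Rezakhanlou, Hydrodynamic limit for attractive particle systems on $\mathbb Z^d$, \emph{Comm. Math. Phys.} 140 (1991), 417--448.

\bibitem{Sep99} T.~Sepp\"al\"ainen, Existence of hydrodynamics for the totally asymmetric simple $K$-exclusion process, \emph{Ann. Probab.} 27 (1999), 361--415.

\bibitem{Xu22} L.~Xu, Hydrodynamics for one-dimensional ASEP in contact with a class of reservoirs, \emph{J. Stat. Phys.} 189 (2022); arXiv:2203.15091.

\bibitem{Xu24} L.~Xu, Scalar conservation law in a bounded domain with strong source at boundary, \emph{Nonlinear Differ. Equ. Appl.} 31 (2024), 66; arXiv:2310.11415.

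\bibitem{XZ24} L.~Xu and L.~Zhao, Hydrodynamics for asymmetric simple exclusion on a finite segment with Glauber-type source, \emph{J. Stat. Phys.} 191 (2024), 78; arXiv:2402.11921.

\bibitem{Yau97} H.-T.~Yau, Logarithmic Sobolev inequality for generalized simple exclusion processes, \emph{Probab. Theory Related Fields} 109 (1997), 507--538.

\end{thebibliography}

\end{document}
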